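\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\dt}{\,\frac{dt}{t}}
\newcommand{\dr}{\,\frac{dr}{r}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Column-row decompositions]{Column-row decompositions for square functions on noncommutative $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<2$, Junge, Le Merdy and Xu attached two square functions to a sectorial operator on a noncommutative $L_p$-space. In one of them a function of time is split into a column part and a row part, and in the other the vector itself is split. They asked whether the two are always equivalent. We show that they are not, even for a symmetric semigroup of positive contractions whose generator has a bounded $H^\infty$ calculus, and we find the exact order of the gap on $n\times n$ matrices. In the positive direction, we prove that the equivalence holds on a dense subspace for every column and row sectorial operator with dense range. No functional calculus is needed, and one decomposition serves a whole interval of exponents. Neither of the two sectoriality assumptions can be removed.
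\end{abstract}

\maketitle

\section{Introduction}

Let $(T_t)_{t\ge0}$ be a symmetric diffusion semigroup on a measure space, with generator $-A$. Stein's Littlewood--Paley theory \cite{St} asserts that, for $1<p<\infty$ and $f$ in the closure of the range of $A$,
\begin{equation}\label{stein}
\|f\|_p\simeq\Big\|\Big(\int_0^\infty|F(tA)f|^2\dt\Big)^{1/2}\Big\|_p ,
\qquad F(z)=ze^{-z}.
\end{equation}
Cowling, Doust, McIntosh and Yagi \cite{CDMY} extended \eqref{stein} to sectorial operators with a bounded $H^\infty$ functional calculus and to general holomorphic functions $F$.

On a noncommutative space $L_p(\M)$, each square function comes in a column version and a row version. Since the Khintchine inequalities of Lust-Piquard and Pisier \cite{LP,LPP}, it has been known that for $p<2$ one must add a column norm to a row norm and minimize over decompositions. For martingales, Pisier and Xu \cite{PX} proved that the two pieces can be taken to be martingales: if $1<p<2$, then
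\begin{equation}\label{bg}
\|x\|_p\simeq\inf_{x=y+z}\Big\{\Big\|\Big(\sum_k|dy_k|^2\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum_k|dz_k^*|^2\Big)^{1/2}\Big\|_p\Big\}.
\end{equation}

The theory for a sectorial operator $A$ on $L_p(\M)$ was developed by Junge, Le Merdy and Xu \cite{JLX}. Denote by $\|\cdot\|_{p,c}$ and $\|\cdot\|_{p,r}$ the column and row norms of a function on $((0,\infty),dt/t)$. Let $\|x\|_{F,c}$ and $\|x\|_{F,r}$ be their values at the function $t\mapsto F(tA)x$. For $1<p<2$, two square functions are considered in \cite{JLX}:
\begin{align}
\|x\|_F&=\inf\big\{\|u\|_{p,c}+\|v\|_{p,r}:\ F(tA)x=u(t)+v(t)\big\},\label{sq1}\\
[x]_F&=\inf\big\{\|y\|_{F,c}+\|z\|_{F,r}:\ x=y+z\big\}.\label{sq2}
\end{align}
The first is the one produced by the Khintchine inequalities. It is equivalent to $\|x\|_p$ when $A$ has dense range and a bounded $H^\infty$ calculus. The second is the true analogue of \eqref{bg}. Clearly $\|x\|_F\le[x]_F$, and the question whether the two are equivalent in general was left open in \cite[Section~6]{JLX}. The equivalence is proved in \cite[Section~7]{JLX} when $A$ has a \emph{completely} bounded $H^\infty$ calculus. Arhancet \cite{Ar} obtained the corresponding theorem for Ritt operators, also under a completely bounded calculus. We know of no other progress on the question.

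We answer it in the negative, and we replace the hypothesis of \cite{JLX} by a weaker one. The results are as follows.

There is a symmetric semigroup of positive contractions, whose generator has a bounded $H^\infty$ calculus of every angle, and there is an operator $x\in L_1(\M)\cap\M$ such that
\begin{equation}\label{negative}
\|x\|_F<\infty\quad\text{and}\quad[x]_F=\infty
\qquad\text{for all }1<p<2\text{ and all }F\ne0 .
\end{equation}
On $n\times n$ matrices, the largest possible ratio $[x]_F/\|x\|_F$ has order $n^{1/p-1/2}$.

If $A$ has dense range and is column sectorial and row sectorial, then
\begin{equation}\label{positive}
[x]_F\simeq\|x\|_F,\qquad x\in D(A)\cap R(A).
\end{equation}
This requires no functional calculus, so it covers every completely positive diffusion semigroup whose generator has dense range. With a bounded calculus, \eqref{positive} holds on all of $L_p(\M)$. If $A$ acts on an interval of $L_p$-spaces, the decomposition can be chosen independently of $p$. A second counterexample shows that column sectoriality alone is not sufficient, even for a semigroup whose completely bounded norms are at most $1+\varepsilon$.

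The counterexamples are elementary. Column and row norms agree on sequences of symmetric matrices. Thus, if the spectral subspaces of $A$ consist of such matrices, nothing is gained by splitting $x$, whereas much can be gained by splitting $F(tA)x$. For the positive result, we approximate $F(tA)x$ by a step function and decompose the latter in a way that is nearly optimal for all exponents at once. We then return to $L_p(\M)$ by the Calder\'on reproducing formula.

Section~2 contains the definitions and three preliminary results. The two main theorems are stated and proved in Section~3. Section~4 gives consequences for diffusion semigroups, martingales and Ritt operators, together with two questions. Our terminology is that of \cite{JLX}.

\section{Definitions and preliminary results}

\subsection{Column and row spaces}

Let $\M$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$. The exponent conjugate to $p$ is written $p'$. For a Hilbert space $K$, the spaces $L_p(\M;K_c)$ and $L_p(\M;K_r)$ are the completions of $L_p(\M)\otimes K$ for the norms
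\[
\Big\|\sum_kx_k\otimes h_k\Big\|_{p,c}=\Big\|\Big(\sum_kx_k^*x_k\Big)^{1/2}\Big\|_p,\qquad
\Big\|\sum_kx_k\otimes h_k\Big\|_{p,r}=\Big\|\Big(\sum_kx_kx_k^*\Big)^{1/2}\Big\|_p,
\]
where $(h_k)$ is orthonormal. Finite sequences correspond to $K=\ell_2^m$. We put
\[
\|f\|_{p,+}=\inf\{\|u\|_{p,c}+\|v\|_{p,r}:f=u+v\}.
\]
The letter $H$ is reserved for $L_2((0,\infty),dt/t)$. A \emph{step function} is a finite sum of terms $x\otimes\one_I$, where $I$ is an interval with compact closure in $(0,\infty)$.

We use the following standard facts (see \cite[Section~2]{JLX}). Each statement about columns has a row version.

\begin{enumerate}[(P1)]
\item If $T$ is a bounded operator between Hilbert spaces, then $I\otimes T$ has norm at most $\|T\|$ for each of the three norms above. Hence, if contractions $T_j$ on $K$ tend strongly to the identity, then $(I\otimes T_j)u\to u$ for every $u\in L_p(\M;K_c)$, $1\le p<\infty$.
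\item $|\sum_k\tau(g_k^*x_k)|\le\|(g_k)\|_{p',c}\|(x_k)\|_{p,c}$.
\item If $p_0\le p\le p_1$, then $\|u\|_{p,c}\le\max\{\|u\|_{p_0,c},\|u\|_{p_1,c}\}$.
\item If $1<p\le2$, then $(\sum_k\|x_k\|_p^2)^{1/2}\le\|(x_k)\|_{p,c}$, and $L_p(\M;H_c)$ embeds contractively into the Bochner space $L_2(dt/t;L_p(\M))$.
\end{enumerate}
Together with reflexivity and Mazur's lemma, (P4) gives a Fatou property.
\begin{enumerate}[(P5)]
\item Let $1<p\le2$. If $(u_j)$ is bounded in $L_p(\M;H_c)$ and $u_j(t)\to u(t)$ in $L_p(\M)$ for almost every $t$, then $\|u\|_{p,c}\le\liminf_j\|u_j\|_{p,c}$.
\end{enumerate}

\subsection{Sectorial operators and square functions}

A set $\mathcal T$ of operators on $L_p(\M)$ is \emph{Col-bounded} if there is a constant $C$ with
\[
\|(T_kx_k)\|_{p,c}\le C\|(x_k)\|_{p,c}
\]
for all finite families $T_k\in\mathcal T$ and $x_k\in L_p(\M)$. Row-boundedness is defined in the same way.

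For $0<\theta<\pi$, let $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$. A closed densely defined operator $A$ is \emph{sectorial of type $\omega$} if its spectrum lies in $\overline{\Sigma_\omega}$ and the set
\[
\{z(z-A)^{-1}:z\notin\overline{\Sigma_\theta}\}
\]
is bounded for every $\theta>\omega$. It is \emph{Col-sectorial} (\emph{Row-sectorial}) of type $\omega$ if these sets are Col-bounded (Row-bounded). We write $D(A)$ and $R(A)$ for the domain and the range.

The space $H_0^\infty(\Sigma_\theta)$ consists of the holomorphic functions on $\Sigma_\theta$ that satisfy
\begin{equation}\label{decay}
|F(z)|\le C\min\{|z|,|z|^{-1}\}^s
\end{equation}
for some $C,s>0$. For such $F$ and $\omega<\gamma<\theta$, one sets
\[
F(A)=\frac1{2\pi i}\int_{\partial\Sigma_\gamma}F(z)(z-A)^{-1}\,dz .
\]
The operator $A$ has a \emph{bounded $H^\infty(\Sigma_\theta)$ calculus} if $\|F(A)\|\le C\sup_{\Sigma_\theta}|F|$ for all such $F$.

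Let $U_Fx$ be the function $t\mapsto F(tA)x$. For $1<p\le2$,
\[
\|x\|_{F,c}=\|U_Fx\|_{p,c},\qquad\|x\|_{F,r}=\|U_Fx\|_{p,r},\qquad\|x\|_F=\|U_Fx\|_{p,+},
\]
with the value $\infty$ if $U_Fx$ is not in the relevant space. The quantity $[x]_F$ is given by \eqref{sq2}, with $y,z\in L_p(\M)$.

The following results are known. Here $A$ is sectorial of type $\omega<\theta$.
\begin{enumerate}[(S1)]
\item If $A$ has dense range, $\psi\in H_0^\infty(\Sigma_\theta)$ and $\int_0^\infty\psi(t)\,dt/t=1$, then $\int_{1/m}^m\psi(tA)x\,dt/t\to x$ for every $x$; see \cite[Section~5.2]{Ha}.
\item If $x\in D(A)\cap R(A)$, then $\|x\|_{F,c}$ and $\|x\|_{F,r}$ are finite; see \cite[Section~6]{JLX}.
\item If $A$ has dense range and a bounded $H^\infty(\Sigma_\gamma)$ calculus for some $\gamma<\theta$, then $\|x\|_F\simeq\|x\|_p$ on $L_p(\M)$ for every nonzero $F\in H_0^\infty(\Sigma_\theta)$; see \cite[Section~7]{JLX}.
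\item The absolutely convex hull of a Col-bounded set is Col-bounded, with at most twice the constant; see \cite[Section~4]{JLX}.
\end{enumerate}

As in \cite{JLX}, a \emph{diffusion semigroup} is a point-weak$^*$ continuous semigroup of normal contractions of $\M$ that are selfadjoint with respect to $\tau$. Its generator on $L_p(\M)$ is denoted by $-A_p$.

When the spectrum is very lacunary, square functions reduce to norms of sequences.

\begin{lemma}\label{lacunary}
Let $F\in H_0^\infty(\Sigma_\theta)$ be nonzero and let $c_F=\|F\|_H$. There is $n_0=n_0(F)$ with the following property. Let $n\ge n_0$, let $P_1,\dots,P_m$ be bounded projections on $L_p(\M)$ with $\sum_kP_k=I$ and $P_jP_k=0$ for $j\ne k$, and let $A=\sum_kn^kP_k$. Then, for every $x$,
\[
\|x\|_{F,c}\ge\frac{c_F}2\|(P_kx)\|_{p,c},\qquad
\|x\|_{F,r}\ge\frac{c_F}2\|(P_kx)\|_{p,r},\qquad
\|x\|_F\le2c_F\|(P_kx)\|_{p,+}.
\]
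\end{lemma}

\begin{proof}
We have $U_Fx=\sum_kP_kx\otimes h_k$ with $h_k(t)=F(n^kt)$, and $\|h_k\|_H=c_F>0$. If $j\ne k$ and $\rho=n^{|j-k|}$, then \eqref{decay} gives
\[
|\langle h_j,h_k\rangle|\le C^2\rho^{-s}(\log\rho+1/s).
\]
Hence $\sum_{k\ne j}|\langle h_j,h_k\rangle|\to0$ as $n\to\infty$, uniformly in $j$ and $m$. For large $n$, the spectrum of the Gram matrix of $(h_k)$ therefore lies in $[c_F^2/4,4c_F^2]$. The map $e_k\mapsto h_k$ from $\ell_2^m$ to $H$ then has norm at most $2c_F$ and a left inverse of norm at most $2/c_F$. Apply (P1) to these two maps.
\end{proof}

\subsection{Decomposition and synthesis}

The next proposition gives a decomposition of a finite sequence that does not depend on the exponent. The factorization \eqref{factor}, and the observation that an optimal decomposition in $L_1$ remains good in other spaces, are due to Cadilhac \cite{Ca}; see also \cite{CR}. We prove the form that we need.

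\begin{proposition}\label{simultaneous}
Let $x_1,\dots,x_m\in L_1(\M)\cap\M$. There is a decomposition $x_k=y_k+z_k$ such that
\[
\|(y_k)\|_{p,c}+\|(z_k)\|_{p,r}\le2\|(x_k)\|_{p,+}\qquad\text{for every }1\le p\le2 .
\]
\end{proposition}

\begin{proof}
The infimum defining $\|(x_k)\|_{1,+}$ is attained. To see this, view a minimizing sequence of decompositions as columns and rows in the predual of $M_m(\M)$, and take a weak$^*$ cluster point in the dual. Then pass to normal parts. This operation is contractive, acts entrywise, and fixes each $x_k$.

Let $x_k=y_k+z_k$ be optimal in $L_1$, and put
\[
\beta=\Big(\sum_ky_k^*y_k\Big)^{1/2},\qquad\alpha=\Big(\sum_kz_kz_k^*\Big)^{1/2}.
\]
By duality, there are $w_k\in\M$ with
\[
\sum_kw_k^*w_k\le1,\qquad\sum_kw_kw_k^*\le1,\qquad\sum_k\tau(w_k^*x_k)=\tau(\beta)+\tau(\alpha).
\]
By (P2), this forces $\operatorname{Re}\sum_k\tau(w_k^*y_k)=\tau(\beta)$ and $\operatorname{Re}\sum_k\tau(w_k^*z_k)=\tau(\alpha)$. Let $W$ be the column $(w_k)$, and let $V\beta$ be the polar decomposition of the column $(y_k)$. Then
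\[
\|(W-V)\beta^{1/2}\|_2^2\le\tau(\beta)-2\operatorname{Re}\tau(W^*V\beta)+\tau(\beta)=0 .
\]
Thus $Ws(\beta)=V$, where $s(\beta)$ is the support of $\beta$. The same argument applies to rows, and we obtain
\begin{equation}\label{factor}
\begin{aligned}
y_k&=w_k\beta, & s(\beta)\Big(\sum_kw_k^*w_k\Big)s(\beta)&=s(\beta),\\
z_k&=\alpha w_k, & s(\alpha)\Big(\sum_kw_kw_k^*\Big)s(\alpha)&=s(\alpha).
\end{aligned}
\end{equation}

Now fix $1<p\le2$ and $\lambda>0$. Put $\varphi(t)=\min\{t,\lambda\}^{p-1}$ and
\[
g_k=\varphi(\alpha)w_k+w_k\varphi(\beta),\qquad
\Delta=\tau(\min\{\alpha,\lambda\}^p)+\tau(\min\{\beta,\lambda\}^p).
\]
The number $\Delta$ is finite because $\alpha,\beta\in L_1(\M)$. In the expansion of $\tau(g_k^*x_k)$, the mixed terms $\tau(w_k^*\varphi(\alpha)w_k\beta)$ and $\tau(\varphi(\beta)w_k^*\alpha w_k)$ are nonnegative. So \eqref{factor} gives
\[
\sum_k\tau(g_k^*x_k)\ge\tau(\alpha\varphi(\alpha))+\tau(\beta\varphi(\beta))\ge\Delta .
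\]
The maps $a\mapsto\sum_kw_k^*aw_k$ and $a\mapsto\sum_kw_kaw_k^*$ are contractions on $L_1(\M)$ and on $\M$. Since $p'\ge2$, they are also contractions on $L_{p'/2}(\M)$. It follows that
\[
\max\{\|(g_k)\|_{p',c},\|(g_k)\|_{p',r}\}\le\|\varphi(\alpha)\|_{p'}+\|\varphi(\beta)\|_{p'}\le2^{1/p}\Delta^{1/p'} .
\]
By (P2), $\Delta^{1/p}\le2^{1/p}\|(x_k)\|_{p,+}$. Letting $\lambda\to\infty$, we conclude that
\[
\|\alpha\|_p+\|\beta\|_p\le2^{1/p'}\big(\|\alpha\|_p^p+\|\beta\|_p^p\big)^{1/p}\le2\|(x_k)\|_{p,+}.\qedhere
\]
\end{proof}

The last lemma of this section turns a function into a vector while preserving a column estimate. Its proof uses a factorization of Cauchy integrals due to Le Merdy \cite{LM1}, which was adapted to columns and rows in \cite{JLX}.

\begin{lemma}\label{synthesis}
Let $1<p\le2$, let $A$ be Col-sectorial of type $\omega<\theta$ on $L_p(\M)$, and let $F,G\in H_0^\infty(\Sigma_\theta)$. For $u\in L_p(\M;H_c)$ with compact support in $(0,\infty)$, put
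\[
Qu=\int_0^\infty G(tA)u(t)\dt .
\]
Then $\|Qu\|_{F,c}\le C\|u\|_{p,c}$, with $C$ independent of $u$ and of its support. The same holds for rows if $A$ is Row-sectorial.
\end{lemma}

\begin{proof}
By (P4), $u$ is Bochner integrable, so $Qu$ is well defined. Fix $\omega<\gamma<\theta$. For $\eta=\pm1$, put $\zeta=e^{i\eta\gamma}$ and define
\[
(K_\eta h)(r)=\int_0^\infty G(tr\zeta)h(t)\dt,\qquad
(L_\eta h)(s)=\int_0^\infty F(sr\zeta)h(r)\dr .
\]
Up to an inversion of the variable, these are convolutions with integrable kernels on the multiplicative group. They are therefore bounded on $H$ and on $L_2(dt/t;L_p(\M))$. By (P1) and (P4), the same formulas define bounded operators on $L_p(\M;H_c)$.

Let $M_\eta$ be pointwise multiplication by $\Phi(r)=r\zeta(r\zeta-A)^{-1}$. The function $\Phi$ is norm continuous and has Col-bounded range, with constant $C_0$ say. Let $v$ be a step function. If $\Phi_j$ is piecewise constant on the support of $v$ and takes its values in the range of $\Phi$, then $\|\Phi_jv\|_{p,c}\le C_0\|v\|_{p,c}$ by definition. Letting $\Phi_j\to\Phi$ and using (P5), we get $\|M_\eta v\|_{p,c}\le C_0\|v\|_{p,c}$. By density, (P4) and (P5), this inequality holds for all $v\in L_p(\M;H_c)$.

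Finally, write $F(sA)G(tA)$ as a Cauchy integral over $\partial\Sigma_\gamma$. Fubini's theorem gives
\[
U_FQu=\frac1{2\pi i}\big(L_{-1}M_{-1}K_{-1}u-L_1M_1K_1u\big),
\]
and the estimate follows.
\end{proof}

\section{Comparison of the two square functions}

Our first theorem answers the question of \cite{JLX}.

\begin{theorem}\label{main}
{\rm(a)} There are a semifinite von Neumann algebra $\M$, a diffusion semigroup of positive maps on $\M$, and $x\in L_1(\M)\cap\M$ such that the following holds for every $1<p<2$ and $0<\theta<\pi$. The operator $A_p$ is invertible and has a bounded $H^\infty(\Sigma_\theta)$ calculus, and
\[
\|x\|_F<\infty,\qquad[x]_F=\infty\qquad\text{for every nonzero }F\in H_0^\infty(\Sigma_\theta).
\]

{\rm(b)} For each $0<\varepsilon\le1$, there are $\M$, $x$, and sectorial operators $A_p$ on $L_p(\M)$ with the same conclusions, such that $A_p$ is Col-sectorial of every type $\omega>0$ and $\|e^{-tA_p}\|_{cb}\le1+\varepsilon$ for all $t\ge0$.

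{\rm(c)} Let $1<p<2$, let $F\in H_0^\infty(\Sigma_\theta)$ be nonzero, and let $n\ge n_0(F)$. Let $\kappa_n$ be the supremum of $[x]_F/\|x\|_F$ over all invertible sectorial operators of type less than $\theta$ on $L_p(M_n)$ and all $x\ne0$. Then
\[
\tfrac18(n-1)^{1/p-1/2}\le\kappa_n\le n^{1/p-1/2}.
\]
\end{theorem}

The second theorem gives the positive result.

\begin{theorem}\label{equivalence}
Let $1<p\le2$. Let $A$ have dense range and be Col-sectorial and Row-sectorial of type $\omega$ on $L_p(\M)$. Let $\theta>\omega$, and let $F\in H_0^\infty(\Sigma_\theta)$ be nonzero.
\begin{enumerate}[{\rm(a)}]
\item There is a constant $C$ such that $[x]_F\le C\|x\|_F$ whenever $[x]_F<\infty$. In particular, this holds for all $x\in D(A)\cap R(A)$.
\item If $A$ also has a bounded $H^\infty(\Sigma_\gamma)$ calculus for some $\gamma<\theta$, then
\[
[x]_F\simeq\|x\|_F\simeq\|x\|_p,\qquad x\in L_p(\M).
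\]
\item Let $1<p_0<p_1\le2$. Suppose that $A$ has realizations on $L_p(\M)$, $p_0\le p\le p_1$, with consistent resolvents, each satisfying the assumptions above. There are constants $C_p$ with the following property. If $x\in L_{p_0}(\M)\cap L_{p_1}(\M)$ has a finite column square function in both spaces, then there is one decomposition $x=y+z$ such that
\[
\|y\|_{F,c}+\|z\|_{F,r}\le C_p\|x\|_F\quad\text{in }L_p(\M),\text{ for every }p\in[p_0,p_1].
\]
\end{enumerate}
\end{theorem}

The proof has five parts. Parts I and II construct matrix examples, and Part III assembles them into Theorem~\ref{main}. Parts IV and V prove Theorem~\ref{equivalence}.

\subsection{The counterexamples}

Matrix algebras carry their usual trace, $e_{ij}$ are the matrix units, and $1<p<2$. We assume, as we may, that $n_0(F)\ge2$. We will use twice the following identity. If $S_0=0$ and $P_k=S_k-S_{k-1}$, then
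\begin{equation}\label{abel}
\sum_{k=1}^{n+1}f(n^k)P_k=\sum_{k=1}^{n}\big(f(n^k)-f(n^{k+1})\big)S_k+f(n^{n+1})S_{n+1}.
\end{equation}
For $f(\lambda)=e^{-t\lambda}$, the coefficients on the right are nonnegative and their sum is at most $1$.

\medskip

\noindent{\bf Part I.} \emph{A positive semigroup on $M_n$.}
Let $n\ge2$. For $1\le k\le n$, let $\E_k$ be the map on $M_n$ that keeps the entries $(i,j)$ with $\max\{i,j\}\le k$ or $i=j$, and replaces the others by zero. These are trace preserving conditional expectations onto an increasing family of subalgebras, and $\E_n=I$. Put $\E_0=0$.

Let $\sigma(a)=\frac12(a+a^{\mathsf T})$, where $a^{\mathsf T}$ is the transpose of $a$. This is a positive, unital, selfadjoint projection that commutes with every $\E_k$. Both $\sigma$ and $I-\sigma$ are contractions on $L_p(M_n)$. Define
\[
S_k=\sigma\E_k\quad(0\le k\le n),\qquad S_{n+1}=I,\qquad P_k=S_k-S_{k-1},\qquad A_n=\sum_{k=1}^{n+1}n^kP_k .
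\]
Since $S_jS_k=S_{\min\{j,k\}}$, Lemma~\ref{lacunary} applies to $A_n$. By \eqref{abel}, each $e^{-tA_n}$ is a positive selfadjoint contraction of $M_n$.

For any bounded function $f$ on $(0,\infty)$,
\[
f(A_n)=\sigma\sum_{k=1}^nf(n^k)(\E_k-\E_{k-1})+f(n^{n+1})(I-\sigma).
\]
Noncommutative martingale transforms are bounded on $L_p$ \cite{PX}. Hence
\begin{equation}\label{calculus}
\|f(A_n)\colon L_p\to L_p\|\le K_p\sup_{\lambda>0}|f(\lambda)|,
\end{equation}
with $K_p$ independent of $n$.

Consider
\[
x_n=\sum_{k=2}^n(e_{1k}+e_{k1}).
\]
Then $\|x_n\|_1=2\sqrt{n-1}$. Also $P_kx_n=e_{1k}+e_{k1}$ for $2\le k\le n$, and $P_1x_n=P_{n+1}x_n=0$. Splitting each term in the obvious way gives
\begin{equation}\label{small}
\|(P_kx_n)\|_{p,+}\le\|(e_{k1})_{k=2}^n\|_{p,c}+\|(e_{1k})_{k=2}^n\|_{p,r}=2\sqrt{n-1}.
\end{equation}
On the other hand, $\sum_k|P_kx_n|^2=(n-1)e_{11}+\sum_{k=2}^ne_{kk}$, so
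\[
\|(P_kx_n)\|_{p,c}\ge(n-1)^{1/p}.
\]

Now let $x_n=y+z$ be any decomposition. For $k\le n$, the matrix $P_kz$ is symmetric. A symmetric matrix $a$ satisfies $aa^*=(a^*a)^{\mathsf T}$. Therefore the sequence $(P_kz)_{k\le n}$ has equal column and row norms, and
\begin{equation}\label{large}
\begin{aligned}
\|(P_ky)\|_{p,c}+\|(P_kz)\|_{p,r}
&\ge\|(P_ky)_{k\le n}\|_{p,c}+\|(P_kz)_{k\le n}\|_{p,c}\\
&\ge\|(P_kx_n)\|_{p,c}\ge(n-1)^{1/p}.
\end{aligned}
\end{equation}
By Lemma~\ref{lacunary}, for $n\ge n_0(F)$,
\begin{equation}\label{gap}
\|x_n\|_F\le4c_F\sqrt{n-1},\qquad[x_n]_F\ge\frac{c_F}2(n-1)^{1/p}.
\end{equation}

This proves the lower bound in Theorem~\ref{main}(c). For the upper bound, note that every $v\in L_p(M_n;H_r)$ satisfies
\[
\|v\|_{p,c}\le n^{1/p-1/2}\|v\|_{2,c}=n^{1/p-1/2}\|v\|_{2,r}\le n^{1/p-1/2}\|v\|_{p,r}.
\]
So $[x]_F\le\|x\|_{F,c}\le n^{1/p-1/2}\|x\|_F$ for every operator on $L_p(M_n)$.

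\medskip

\noindent{\bf Part II.} \emph{A column sectorial example.}
We now work in $M_{n+1}\oplus M_{n+1}$, with matrix indices $0,\dots,n$. Let $\pi_k=e_{00}+\dots+e_{kk}$. For $1\le k\le n$, define
\[
R_k(a,b)=(a\pi_k,\pi_{k-1}b),\qquad N_k(a,b)=(0,e_{k0}ae_{k0})=(0,a_{0k}e_{k0}).
\]
Put $R_0=0$ and $R_{n+1}=I$. All these maps are complete contractions on $L_p$.

The map $N=\sum_{k=1}^nN_k$ is a contraction on $L_p$, because $(\sum_k|a_{0k}|^2)^{1/2}\le\|a\|_p$. We have $NR_kN=0$ for every $k$, and $NR_k-R_kN=N_k$ for $1\le k\le n$. Thus $J=I+\varepsilon N$ has inverse $I-\varepsilon N$, and the projections $S_k=JR_kJ^{-1}$ are given by
\[
S_0=0,\qquad S_k=R_k+\varepsilon N_k\quad(1\le k\le n),\qquad S_{n+1}=I .
\]
Set $P_k=S_k-S_{k-1}$ and $A_n=\sum_{k=1}^{n+1}n^kP_k$.

The map $J^{-1}f(A_n)J$ has the form $(a,b)\mapsto(aD,D'b)$, where $D$ and $D'$ are diagonal matrices whose entries are values of $f$. Hence \eqref{calculus} holds with $K_p=(1+\varepsilon)^2$. By \eqref{abel}, we also have $\|e^{-tA_n}\|_{cb}\le1+\varepsilon$.

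Next we check that $\{S_k\}$ is Col-bounded, uniformly in $n$. Take finitely many elements $\xi_i=(a_i,b_i)$ and indices $1\le k_i\le n$.
\begin{itemize}
\item Replacing $b_i$ by $\pi_{k_i-1}b_i$ does not increase the column norm.
\item Stack the $a_i$ in one tall matrix, ordered by $k_i$. Replacing $a_i$ by $a_i\pi_{k_i}$ is then a block triangular truncation of this matrix. It is bounded on the Schatten $p$-class by a constant depending only on $p$ \cite{GK}.
\item By (P4),
\[
\|(N_{k_i}\xi_i)\|_{p,c}=\Big(\sum_i|(a_i)_{0k_i}|^2\Big)^{1/2}\le\Big(\sum_i\|\xi_i\|_p^2\Big)^{1/2}\le\|(\xi_i)\|_{p,c}.
\]
\end{itemize}
For $z\notin\overline{\Sigma_\theta}$, the supremum and the total variation of $\lambda\mapsto z/(z-\lambda)$ on $(0,\infty)$ are bounded in terms of $\theta$. By \eqref{abel} and (S4), the set $\{z(z-A_n)^{-1}:z\notin\overline{\Sigma_\theta}\}$ is therefore Col-bounded, with a constant independent of $n$.

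Let
\[
x_n=\sum_{k=1}^n(e_{0k},\varepsilon e_{k0}),
\]
so that $\|x_n\|_1\le2\sqrt n$. For any $y=(a,b)$ and $1\le k\le n$, the first component of $P_ky$ has $(0,k)$ entry $a_{0k}$. The second component has $(k,0)$ entry $\varepsilon a_{0k}$. Since
\[
\|(e_{0k})_{k=1}^n\|_{p',c}=\|(e_{k0})_{k=1}^n\|_{p',r}=n^{1/p'},
\]
property (P2) yields
\[
\Big|\sum_{k=1}^na_{0k}\Big|\le n^{1/p'}\|(P_ky)\|_{p,c},\qquad
\varepsilon\Big|\sum_{k=1}^na_{0k}\Big|\le n^{1/p'}\|(P_ky)\|_{p,r}.
\]
The linear functional $(a,b)\mapsto\sum_{k=1}^na_{0k}$ takes the value $n$ at $x_n$. If $x_n=y+z$, we apply the first inequality to $y$ and the second to $z$. This gives
\[
\|(P_ky)\|_{p,c}+\|(P_kz)\|_{p,r}\ge\varepsilon n^{1/p}.
\]
By Lemma~\ref{lacunary},
\begin{equation}\label{gap2}
[x_n]_F\ge\frac{\varepsilon c_F}2\,n^{1/p},\qquad n\ge n_0(F).
\end{equation}

\medskip

\noindent{\bf Part III.} \emph{Direct sums.}
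Let $\M$ be the direct sum, over $n\ge2$, of the algebras of Part I (for assertion (a)) or of Part II (for assertion (b)), with the sum of the traces. Then $L_p(\M)$ is the $\ell_p$-sum of the corresponding spaces, and the same is true of the column and row spaces. Let $A_p=\bigoplus_nA_n$ on its maximal domain.

By \eqref{calculus}, $A_p$ is invertible, is sectorial of every type, and has a bounded $H^\infty$ calculus of every angle. In case (a), $\bigoplus_ne^{-tA_n}$ is a diffusion semigroup of positive maps. In case (b), the Col-bounds and the completely bounded norms are uniform in $n$, so they pass to the direct sum.

Put $n_j=2^{j^2}$ and
\[
x=\sum_{j\ge1}2^{-j}n_j^{-1/2}x_{n_j}.
\]
Then $\|x\|_\infty\le\|x\|_1\le2$, and $\|x\|_F<\infty$ by (S3).

The central projection $q_n$ onto the $n$-th summand commutes with $F(tA_p)$ and is contractive for the column and row norms. Hence $[q_nx]_F\le[x]_F$, where the left side may be computed in that summand. By \eqref{gap} or \eqref{gap2}, there is $c>0$ such that
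\[
[x]_F\ge c\,2^{-j}\,2^{j^2(1/p-1/2)}
\]
for all large $j$. Thus $[x]_F=\infty$, and Theorem~\ref{main} is proved.\qed

\subsection{Column and row sectorial operators}

We turn to Theorem~\ref{equivalence}. Let $G(z)=c_F^{-2}\overline{F(\bar z)}$, so that $\int_0^\infty F(t)G(t)\,dt/t=1$. Let $Q$ be the operator of Lemma~\ref{synthesis}. Write $I_m=[1/m,m]$ and
\[
x^{(m)}=Q(\one_{I_m}U_Fx)=\int_{1/m}^m(FG)(tA)x\dt .
\]
By (S1), $x^{(m)}\to x$ in $L_p(\M)$. In particular, $U_Fx\ne0$ if $x\ne0$.

Suppose that $\|x\|_{F,c}<\infty$. Apply Lemma~\ref{synthesis} to $\one_{I_l\setminus I_m}U_Fx$ and let $l\to\infty$. By (P5) and (P1),
\begin{equation}\label{tail}
\|x-x^{(m)}\|_{F,c}\le C\|(1-\one_{I_m})U_Fx\|_{p,c}\longrightarrow0\qquad(m\to\infty).
\end{equation}
The same holds for rows.

\medskip

\noindent{\bf Part IV.} \emph{One exponent.}
Let $x\ne0$ satisfy $\|x\|_F<\infty$, and choose a decomposition
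\[
U_Fx=u+v,\qquad\|u\|_{p,c}+\|v\|_{p,r}\le2\|x\|_F .
\]
Put $y_m=Q(\one_{I_m}u)$ and $z_m=Q(\one_{I_m}v)$. Then $y_m+z_m=x^{(m)}$, and Lemma~\ref{synthesis} gives
\begin{equation}\label{truncated}
\|y_m\|_{F,c}+\|z_m\|_{F,r}\le2C\|x\|_F .
\end{equation}

To prove (a), assume that $x=a+b$ with $\|a\|_{F,c}$ and $\|b\|_{F,r}$ finite. Then
\[
x=\big(y_m+a-a^{(m)}\big)+\big(z_m+b-b^{(m)}\big).
\]
Letting $m\to\infty$ in \eqref{tail} and \eqref{truncated}, we obtain $[x]_F\le2C\|x\|_F$. By (S2), this applies to every $x\in D(A)\cap R(A)$.

Under the assumption of (b), property (S3) shows that $\|x\|_F<\infty$ for every $x$. Together with Lemma~\ref{synthesis}, it also gives, for $l>m$,
\[
\|y_l-y_m\|_p\lesssim\|y_l-y_m\|_F\le\|y_l-y_m\|_{F,c}\le C\|\one_{I_l\setminus I_m}u\|_{p,c}.
\]
So $(y_m)$ converges in $L_p(\M)$ to some $y$. Likewise $(z_m)$ converges to some $z$, and $y+z=x$. By (P5), the bound \eqref{truncated} passes to the limit. This proves (b).

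\medskip

\noindent{\bf Part V.} \emph{An interval of exponents.}
Let $x\ne0$ be as in (c), and put $f=U_Fx$. Neither $f$ nor the operator $Q$ depends on $p$. By (P4), $\|f\|_{p,+}$ dominates a fixed multiple of the norm of $f$ in $L_2(dt/t;L_{p_0}(\M)+L_{p_1}(\M))$. Hence
\[
\delta=\inf_{p_0\le p\le p_1}\|f\|_{p,+}>0 .
\]

Average $f$ over finer and finer finite partitions of the intervals $I_m$. By (P1), the resulting step functions converge to $f$ in the column spaces for $p_0$ and $p_1$. By (P3), they converge uniformly for all exponents in between. In particular, \eqref{tail} is available for each such exponent. Since $L_1(\M)\cap\M$ is dense in $L_{p_0}(\M)\cap L_{p_1}(\M)$, we can find a step function
\[
g=\sum_kx_k\otimes h_k\qquad\text{with}\qquad\sup_{p_0\le p\le p_1}\|f-g\|_{p,c}\le\delta .
\]
Here $x_k\in L_1(\M)\cap\M$, and the $h_k$ are normalized indicators of disjoint intervals.

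Apply Proposition~\ref{simultaneous} to $(x_k)$, and put
\[
u=\sum_ky_k\otimes h_k,\qquad v=\sum_kz_k\otimes h_k .
\]
Then $g=u+v$. By (P1), for every $p\in[p_0,p_1]$,
\[
\|u\|_{p,c}+\|v\|_{p,r}\le2\|(x_k)\|_{p,+}\le2\|g\|_{p,+}\le4\|f\|_{p,+}.
\]

Set $z=Qv$ and $y=x-z$. These two operators do not depend on $p$. As soon as $I_m$ contains the support of the $h_k$, we have
\[
y=\big(x-x^{(m)}\big)+Q\big(\one_{I_m}(f-g)\big)+Qu .
\]
Apply Lemma~\ref{synthesis} in $L_p(\M)$, with constant $C'_p$, and let $m\to\infty$ using \eqref{tail}. We obtain
\[
\|y\|_{F,c}+\|z\|_{F,r}\le C'_p\big(\delta+\|u\|_{p,c}+\|v\|_{p,r}\big)\le5C'_p\|x\|_F .
\]
This completes the proof of Theorem~\ref{equivalence}.\qed

\section{Further remarks}

For diffusion semigroups, our two theorems separate positivity from complete positivity. It is shown in \cite[Section~5]{JLX} that if the maps $T_t$ are completely positive, then $A_p$ is Col-sectorial and Row-sectorial of type $\pi|1/p-1/2|$. Theorem~\ref{equivalence} therefore gives the following.

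\begin{corollary}\label{cp}
Let $(T_t)$ be a diffusion semigroup of completely positive maps. Let $1<p_0<2$, and assume that $A_p$ has dense range for $p_0\le p\le2$. Let $\theta>\pi(1/p_0-1/2)$, and let $F\in H_0^\infty(\Sigma_\theta)$ be nonzero. If $x\in D(A_p)\cap R(A_p)$ for $p=p_0$ and $p=2$, then $x$ has one decomposition $x=y+z$ satisfying
\[
\|y\|_{F,c}+\|z\|_{F,r}\le C_p\|x\|_F
\]
in every space $L_p(\M)$, $p_0\le p\le2$. The constants do not depend on $x$.
\end{corollary}

The semigroup of Theorem~\ref{main}(a) commutes with the adjoint operation. Its generator is thus Col-sectorial if and only if it is Row-sectorial. By Theorem~\ref{equivalence}(b), it is neither, of any type. So complete positivity cannot be weakened to positivity in the result of \cite[Section~5]{JLX} quoted above. Also, conjugating the example of Theorem~\ref{main}(b) by $x\mapsto x^*$ gives a Row-sectorial example. Hence both assumptions of Theorem~\ref{equivalence} are needed.

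Part I has a consequence for martingales as well. The maps $S_k$ used there form an increasing family of positive, unital, trace preserving projections. By \eqref{calculus}, their differences are unconditional on $L_p$. Yet $\|x_n\|_p\le2\sqrt{n-1}$, while \eqref{large} bounds the right side of \eqref{bg} from below by $(n-1)^{1/p}$. Thus \eqref{bg} does not extend from conditional expectations to positive projections.

The same example settles the discrete version of the question. For a Ritt operator $T$ (see \cite{LM2}), put
\[
\|x\|_{T,c}=\big\|\big(j^{1/2}T^{j-1}(I-T)x\big)_{j\ge1}\big\|_{p,c},
\]
and define $\|x\|_{T,r}$ similarly. Arhancet \cite{Ar} proved that if $1<p<2$, $I-T$ has dense range, and $T$ has a completely bounded $H^\infty$ calculus on a Stolz domain, then
\[
\|x\|_p\simeq\inf\{\|y\|_{T,c}+\|z\|_{T,r}:x=y+z\}.
\]
A bounded calculus is not enough.

\begin{proposition}
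There is a positive selfadjoint contraction $T$ on a semifinite von Neumann algebra $\M$ with the following properties for every $1<p<2$. The operator $T$ is Ritt on $L_p(\M)$, the range of $I-T$ is dense, and
\[
\|\varphi(T)\|\le K_p\sup_{[0,1]}|\varphi|
\]
for every polynomial $\varphi$. Moreover, some $x\in L_1(\M)\cap\M$ has no decomposition $x=y+z$ with $\|y\|_{T,c}+\|z\|_{T,r}<\infty$.
\end{proposition}

\begin{proof}
Take the projections $P_k$ of Part I, and put
\[
\mu_k=1-n^{k-n-2},\qquad T_n=\sum_{k=1}^{n+1}\mu_kP_k,\qquad T=\bigoplus_{n\ge2}T_n .
\]
The numbers $\mu_k$ decrease and lie in $(0,1)$. By \eqref{abel}, $T$ is a positive selfadjoint contraction. The polynomial bound follows from \eqref{calculus}. It implies that $T$ is power bounded and that $\sup_jj\|T^{j-1}(I-T)\|<\infty$, which is the Ritt property. Each $I-T_n$ is invertible, so $I-T$ has dense range.

The sequences $h_k=\big(j^{1/2}\mu_k^{j-1}(1-\mu_k)\big)_{j\ge1}$ satisfy
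\[
\langle h_k,h_l\rangle=\frac{(1-\mu_k)(1-\mu_l)}{(1-\mu_k\mu_l)^2}.
\]
This number lies in $[1/4,1]$ if $k=l$, and it is at most $n^{-|k-l|}$ otherwise. For $n\ge17$, the Gram matrix of $(h_k)$ is therefore at least $\frac18I$. By (P1) and \eqref{large}, every decomposition $x_n=y+z$ satisfies
\[
\|y\|_{T,c}+\|z\|_{T,r}\ge8^{-1/2}(n-1)^{1/p}.
\]
The operator $x$ of Part III then has the required property.
\end{proof}

We close with two questions that our arguments do not decide. In Theorem~\ref{equivalence}(a), the finiteness of $[x]_F$ is an assumption, which we could remove only by means of a functional calculus.

\begin{problem}
Let $A$ be Col-sectorial and Row-sectorial with dense range. Does $\|x\|_F<\infty$ imply $[x]_F<\infty$?
\end{problem}

The second question concerns the limiting case of Theorem~\ref{main}(b).

\begin{problem}
Suppose that $A$ has dense range, has a bounded $H^\infty(\Sigma_\theta)$ calculus for some $\theta<\pi/2$, and satisfies $\|e^{-tA}\|_{cb}\le1$ for all $t\ge0$. Are the two square functions equivalent?
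\end{problem}

\end{document}
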